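\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sing}{Sing}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\clC}{\overline \C}
\newcommand{\B}{\mathcal B}
\newcommand{\EE}{\mathcal E}
\newcommand{\SSS}{\mathcal S}
\newcommand{\PP}{\mathcal P}

\begin{document}

\title{A short proof of Bowen's formula for meromorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37F10, 37F35. Secondary 28A80.}

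\begin{abstract}
Let $f$ be a transcendental entire or meromorphic map in the class $\SSS$.
Bara\'nski, Karpi\'nska and Zdunik proved that its topological pressure,
computed along the preimages of any point outside a set of Hausdorff dimension
zero, exists and equals the hyperbolic pressure, and that it determines the
dimension of the radial Julia set by Bowen's formula. They obtained the same for
non-exceptional maps in the class $\B$ whose post-singular set is not dense in
the Julia set. We give a short proof of both theorems. The distortion theory for
logarithmic tracts and the case analysis of the original proof are replaced by
one observation: every preimage of the starting point can be pulled back to a
fixed disc, with spherical derivative exponentially small in the number of steps
needed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Bowen's formula \cite{Bo} reads off the Hausdorff dimension of an expanding
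conformal system from its pressure function. In complex dynamics the basic
example is a \emph{conformal repeller} of a map $f$, that is, a compact subset
$X$ of the Julia set $J(f)$ with $f(X)\subset X$ and $|(f^k)'|>1$ on $X$ for
some $k$. Suppose that $X$ is \emph{transitive} (every non-empty relatively open
subset has an image meeting any other one) and \emph{isolated} (every forward
orbit that stays in a suitable neighbourhood of $X$ lies in $X$). Then the
pressure
\begin{equation}\label{eq:PX}
P(f|_X,t)=\lim_{n\to\infty}\frac1n\ln\sum_{w\in f^{-n}(x)\cap X}|(f^n)'(w)|^{-t}
\end{equation}
does not depend on $x\in X$. It is a finite, convex, strictly decreasing
function of $t$ and vanishes at $t=\dim_H X$ (see \cite{PU}).

For transcendental maps, formulas of this kind were first obtained for special
hyperbolic families, by K.~Bara\'nski in \cite{B} and by J.~Kotus and
M.~Urba\'nski in \cite{KU}. In \cite{UZ}, M.~Urba\'nski and A.~Zdunik found that
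for hyperbolic exponential maps the zero of the pressure is the dimension of the
\emph{radial Julia set} $J_r(f)$ rather than of $J(f)$. This set consists of the
points $z\in J(f)$ such that, for infinitely many $n$, a spherical disc of fixed
radius around $f^n(z)$ pulls back univalently to $z$. V.~Mayer and M.~Urba\'nski
extended the theory in \cite{MU} to hyperbolic maps of finite order satisfying a
growth condition on the derivative.

A general result was proved by K.~Bara\'nski, B.~Karpi\'nska and A.~Zdunik in
\cite{BKZ}. It concerns the classes $\SSS$ and $\B$ of transcendental
meromorphic maps (entire ones included) whose set $\Sing(f)$ of finite critical
and asymptotic values is, respectively, finite or bounded. Put
\[
\PP_n(f)=\bigcup_{k=0}^{n-1}f^k(\Sing(f)),\qquad
\PP(f)=\bigcup_{n\ge1}\PP_n(f),\qquad
S_n(t,z)=\sum_{w\in f^{-n}(z)}|(f^n)^*(w)|^{-t},
\]
where ${}^*$ is the derivative in the spherical metric. As in \cite{BKZ}, a
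point $z\in\C$ is called \emph{GPS} (a good pressure starting point) if its
spherical distance to $\PP_n(f)$ is $e^{o(n)}$.

The aim of this paper is to give a short proof of the two main theorems of
\cite{BKZ}, which read as follows.

\begin{thmA}
Let $f\in\SSS$. Then the points which are not GPS form a set of Hausdorff
dimension zero. For every GPS point $z$ and every $t>0$ the limit
\[
P(f,t)=\lim_{n\to\infty}\frac1n\ln S_n(t,z)\in(-\infty,+\infty]
\]
exists and equals $P_{hyp}(f,t)$. As a function of $t$ it is non-increasing, and
convex where finite. Moreover, $P(f,2)\le0$ and
\[
\dim_H J_r(f)=\dim_{hyp}J(f)=\delta(f),\qquad\text{where }\
\delta(f)=\inf\{t>0:P(f,t)\le0\}.
\]
\end{thmA}

Here $P_{hyp}(f,t)$ is the supremum of \eqref{eq:PX} over transitive isolated
conformal repellers $X$, and $\dim_{hyp}J(f)$ is the supremum of $\dim_HX$ over
all conformal repellers.

A point of $\clC$ with finite backward orbit is an \emph{exceptional value}. A
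map $f\in\B$ is \emph{non-exceptional} if it has only logarithmic singularities
over the exceptional values lying in $J(f)$. It is \emph{hyperbolic} if the
closure of $\PP(f)$ in $\clC$ misses $J(f)\cup\{\infty\}$.

\begin{thmB}
Let $f\in\B$ be non-exceptional, with
$J(f)\setminus\overline{\PP(f)}\neq\emptyset$. Then the set
$J(f)\setminus\overline{\PP(f)}$ is open and dense in $J(f)$. For every $z$ in
this set and every $t>0$ the limit $P(f,t)=\lim_{n\to\infty}\frac1n\ln S_n(t,z)$
exists and equals $P_{hyp}(f,t)$. The statements of Theorem~A on monotonicity,
convexity, $P(f,2)$ and dimensions hold for $f$.

Hyperbolic maps in $\B$ satisfy these assumptions, and for them $P(f,t)$ is
positive for $0<t<\delta(f)$ and negative for $t>\delta(f)$.
\end{thmB}

The difficulty lies in bounding the growth of $S_n(t,z)$ by $P_{hyp}(f,t)$. Let
$S_n^U(t,z)$ be the part of the sum coming from the points $w$ of a set $U$. For
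a small disc $U$, the method developed for rational maps by F.~Przytycki,
J.~Rivera-Letelier and S.~Smirnov \cite{P,PRS} bounds $S_n^U$ by closing up
inverse branches to a repeller. For rational maps this suffices, since every
point of the Julia set can be pulled back to $U$ in bounded time. For
transcendental maps the time is unbounded near exceptional values, for instance
near $\infty$ if $f$ is entire. In \cite{BKZ} this is overcome by two-sided
distortion and growth estimates on logarithmic tracts, three cases according to
the poles of $f$, and, in two of them, an induction which keeps a part of the
sum in a large annular region.

We do not try to bound the time. Instead, we note that each step spent near an
exceptional value can be made to increase the weight $|(f^n)^*(w)|^{-t}$ by as
large a factor as we wish. For every $q\in(0,1)$ this gives
\begin{equation}\label{eq:key}
S_n(t,z)\le C\sum_{m=0}^\infty q^{mt}\,S^U_{n+m}(t,z),
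\end{equation}
so $S_n$ and $S_n^U$ have the same upper growth rate. The argument is the same
for entire and meromorphic maps, and for finite and infinite pressure. All it
needs from a tract is that a power grows more slowly than an exponential.

The other ingredients are known in substance, and we prove them in the form we
need. Lemma~\ref{lem:tract} appears in \cite[Section~3]{BKZ} as a consequence of
the distortion theorem mentioned above, which in turn refines an estimate of
G.~Stallard \cite{S}. The closing argument in Theorem~\ref{thm:upper} comes from
\cite[Proposition~2.1]{PRS} and \cite{BKZ}. Lemma~\ref{lem:points} is due to
F.~Przytycki \cite[Section~3]{P}, and Lemma~\ref{lem:isol} is the version for
expanding maps of a theorem of D.~V.~Anosov \cite{A}. Besides textbook facts we
quote two results. One is L.~Rempe's theorem \cite[Theorem~1.1]{R} that
\begin{equation}\label{eq:rempe}
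\dim_HJ_r(f)=\dim_{hyp}J(f)
\end{equation}
for every transcendental meromorphic $f$, which is quoted in \cite{BKZ} as well.
The other is an expansion estimate of P.~Rippon and G.~Stallard \cite{RS},
needed only for the last sentence of Theorem~B.

Section~\ref{sec:notat} collects notation and standard facts, and
Section~\ref{sec:dist} contains the distortion estimates. The core of the paper
is Section~\ref{sec:pressure}, where we prove \eqref{eq:key} and compare the
pressures. Theorem~A is deduced in Sections~\ref{sec:S} and~\ref{sec:bowen}, and
Theorem~B in Section~\ref{sec:B}.

\section{Notation and standard facts}\label{sec:notat}

Throughout, $f:\C\to\clC$ is transcendental meromorphic, $J(f)$ is regarded as a
subset of $\C$, and $\EE\subset\clC$ is the set of exceptional values. We write
$\D(z,r)$ for Euclidean discs and $\dist$ for the Euclidean distance, and we put
\[
g^\#=\frac{|g'|}{1+|g|^2},\qquad\text{so that}\qquad|g^*(z)|=(1+|z|^2)\,g^\#(z).
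\]
The lower and upper limits of $\frac1n\ln S_n(t,z)$ are denoted by
$\underline P(t,z)$ and $\overline P(t,z)$, and $P_{hyp}(t)=P_{hyp}(f,t)$. The
number $t>0$ is fixed unless stated otherwise, and constants may depend on it.

We use the following classical facts (see \cite{Ber,BE}). The set $J(f)$ is
non-empty, perfect and backward invariant, and repelling periodic points are
dense in it. In particular $P_{hyp}(t)>-\infty$. The set $\Sing(f)$ is
non-empty. On a disc disjoint from $\PP_n(f)$ all branches of $f^{-n}$ are
defined and univalent. The set $\EE$ has at most two points, and they are
asymptotic values by Iversen's theorem, so $\EE\cap\C\subset\Sing(f)$. The
backward orbit of a point of $\clC\setminus\EE$ accumulates at every point of
$J(f)$.

Near a conformal repeller $Y$ the map $f$ is uniformly expanding in a suitable
metric. Hence there are $r,C>0$ and $\lambda>1$ with the following properties
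(see \cite[Chapters~4 and~6]{PU}).
\begin{itemize}
\item[(R1)] For $x\in Y$, the branch $g$ of $f^{-n}$ sending $f^n(x)$ to $x$ is
defined on $\D(f^n(x),r)$ and satisfies $|g'|\le C\lambda^{-n}$.
\item[(R2)] If for $0\le j<n$ the points $f^j(x)$, $f^j(y)$ are within $r$ of
$Y$ and of each other, then $|x-y|\le C\lambda^{-n}$ and
$|(f^n)'(x)|\ge\lambda^n/C$.
\item[(R3)] For every $\eta>0$ there is $\varepsilon>0$ such that, whenever
$y_j\in Y$ and $|f(y_j)-y_{j+1}|<\varepsilon$ for all $j\ge0$, some $x\in\C$
satisfies $|f^j(x)-y_j|<\eta$ for all $j\ge0$.
\end{itemize}
The images of the branches in (R1) lie in a fixed bounded set, so their
Euclidean and spherical derivatives are uniformly comparable.

\section{Distortion and logarithmic tracts}\label{sec:dist}

By the theorems of Koebe and Bieberbach (see \cite{CG}), a univalent map
$g:\D(z,r)\to\C\setminus\{b\}$ satisfies
\begin{equation}\label{eq:koebe}
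|g'(z)|\le\frac{4|g(z)-b|}{r},\qquad
\left|\frac{g''(z)}{g'(z)}\right|\le\frac4r,\qquad
\frac1{12}\le\frac{|g'|}{|g'(z)|}\le12\ \text{ on }\D(z,r/2).
\end{equation}
Since $|\nabla\ln g^\#|\le|g''/g'|+2|g|\,g^\#$, the first two inequalities give
\begin{equation}\label{eq:sph}
g^\#(z)\le\frac Ar,\qquad|\nabla\ln g^\#(z)|\le\frac Ar,\qquad
\text{where }A=12(1+|b|).
\end{equation}

Fix $b\in\Sing(f)$ and let
\[
\rho_n(z)=\dist(z,\PP_{n+1}(f)\cap\C).
\]
A point $z$ is GPS if and only if $\ln\rho_n(z)=o(n)$. GPS points lie outside
$\PP(f)$, and all points of $\C\setminus\overline{\PP(f)}$ are GPS.

Every branch of $f^{-n}$ is univalent on $\D(z,\rho_n(z))$. It omits $b$,
because $f^n(b)$, if defined, lies in $\PP_{n+1}(f)$. So \eqref{eq:sph} applies
with $r=\rho_n(z)$, and we obtain the following.

\begin{lem}\label{lem:path}
{\rm(a)} If $\rho_n(z)>0$ and $w\in f^{-n}(z)$, then
$|(f^n)^*(w)|^{-1}\le A(1+|z|^2)/\rho_n(z)$.

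{\rm(b)} If $\gamma$ is a polygonal path from $z_1$ to $z_2$ on which
$\rho_n>0$, then
\[
S_n(t,z_1)\le(1+|z_1|^2)^t\,e^{AtL_n(\gamma)}\,S_n(t,z_2),\qquad
\text{where }L_n(\gamma)=\int_\gamma\frac{|d\zeta|}{\rho_n(\zeta)}.
\]
\end{lem}

\begin{proof}
Part (a) is the first inequality in \eqref{eq:sph}. For (b), continuation along
$\gamma$ is a bijection between the branches $g$ of $f^{-n}$ at $z_1$ and at
$z_2$. By the second inequality, it changes $\ln g^\#$ by at most
$AL_n(\gamma)$.
\end{proof}

The map $f$ has a \emph{logarithmic singularity} over $a\in\clC$ if, for some
spherical disc $\Delta$ centred at $a$, a component $T$ of $f^{-1}(\Delta)$ is
mapped by $f$ onto $\Delta\setminus\{a\}$ as a universal covering. The domain
$T$ is called a logarithmic tract.

\begin{lem}\label{lem:tract}
Suppose $f$ has a logarithmic singularity over $a$, and let $q>0$. Then every
$w\ne a$ close enough to $a$ has a preimage $v$ with $|f^*(v)|\le q$.
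\end{lem}

\begin{proof}
Let $M:\D(0,1)\to\Delta$ be a M\"obius bijection with $M(0)=a$. There is a
conformal map $\psi$ of the right half-plane onto $T\neq\C$ with
$f(\psi(\zeta))=M(e^{-\zeta})$. Write $w=M(e^{-\zeta})$, where $\zeta=x+iy$ and
$|y|\le\pi$, and put $v=\psi(\zeta)$. Then $x\to+\infty$ as $w\to a$. By
\eqref{eq:sph} we have $|\nabla\ln\psi^\#|\le A'/x$ in the half-plane, for some
constant $A'$. Integrating from $1$ to $\zeta$ gives
$\psi^\#(\zeta)\ge c\,x^{-A'}$ for $x\ge1$, with $c>0$. Therefore
\[
|f^*(v)|=\frac{M^\#(e^{-\zeta})\,e^{-x}}{\psi^\#(\zeta)}
=O(x^{A'}e^{-x})\longrightarrow0.\qedhere
\]
\end{proof}

\begin{defn}
We say that $f$ satisfies condition (L) if it has at least one logarithmic
singularity over each point of $\EE\cap(J(f)\cup\{\infty\})$.
\end{defn}

\begin{rem}\label{rem:L}
All maps in $\SSS$ and all non-exceptional maps in $\B$ satisfy (L). Indeed,
there is a transcendental singularity over every $a\in\EE$, and it is
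logarithmic if some punctured neighbourhood of $a$ is free of singular values.
This covers every $a$ when $f\in\SSS$, and $a=\infty$ when $f\in\B$. For
$f\in\B$ and $a\in J(f)$ we use the definition of a non-exceptional map.
\end{rem}

\section{Pressure for meromorphic maps}\label{sec:pressure}

We begin with the easy inequality. If $z\in\C\setminus\PP(f)$ and $f^m(y)=z$,
then the chain rule gives
\begin{equation}\label{eq:pre}
S_n(t,y)\le|(f^m)^*(y)|^t\,S_{n+m}(t,z).
\end{equation}

\begin{prop}\label{prop:lower}
For every $z\in\C\setminus\PP(f)$ we have $\underline P(t,z)\ge P_{hyp}(t)$.
\end{prop}

\begin{proof}
Take a transitive isolated conformal repeller $X$, a point $x\in X$, and $r$
from (R1). Since $z\notin\EE$, its backward orbit contains a point
$y\in\D(x,r/2)$. By (R1) and \eqref{eq:koebe}, the sum in \eqref{eq:PX} is at
most a constant times $S_n(t,y)$. Now apply \eqref{eq:pre}.
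\end{proof}

The next proposition is the main step. It shows that a single disc carries all
of the upper pressure.

\begin{prop}\label{prop:return}
Assume {\rm(L)}. Let $z\in J(f)$ be a GPS point and let $U\subset\C$ be an open
set meeting $J(f)$. Then
\[
\overline P(t,z)=\limsup_{n\to\infty}\frac1n\ln S_n^U(t,z).
\]
\end{prop}

\begin{proof}
Fix $q\in(0,1)$. We claim that there is $C>0$ such that every point $w$ of the
backward orbit of $z$ admits $m\ge0$ and $v\in U$ with
\begin{equation}\label{eq:return}
f^m(v)=w,\qquad|(f^m)^*(v)|\le Cq^m.
\end{equation}

By Lemma~\ref{lem:tract}, the set $\EE\cap(J(f)\cup\{\infty\})$ has an open
neighbourhood $V$ (empty if the set is) such that each point of $V\setminus\EE$
has a preimage at which $|f^*|\le q$. The set
$K=(J(f)\cup\{\infty\})\setminus V$ is compact and disjoint from $\EE$. So each
point of $K$ has an iterated preimage in $U$. A small neighbourhood of this
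preimage is mapped onto a neighbourhood of the point, with bounded spherical
derivative. By compactness, there is $M$ such that
\begin{equation}\label{eq:compact}
\text{each point of $K$ equals $f^l(v)$ for some $v\in U$ and $l\le M$ with
$|(f^l)^*(v)|\le M$.}
\end{equation}

Now let $w=w_0\in f^{-n}(z)$. The backward orbit of $z$ lies in $J(f)$, and it
avoids $\EE$ since $z\notin\PP(f)$. Hence, as long as $w_j\in V$, we can choose
$w_{j+1}\in f^{-1}(w_j)$ with $|f^*(w_{j+1})|\le q$. This cannot go on for ever,
because by Lemma~\ref{lem:path}(a)
\[
\frac{\rho_{n+j}(z)}{A(1+|z|^2)}\le|(f^{n+j})^*(w_j)|\le q^j\,|(f^n)^*(w)|,
\]
and the left-hand side is $e^{o(j)}$ as $j\to\infty$. So $w_j\in K$ for some
$j$. Applying \eqref{eq:compact} to $w_j$, we get \eqref{eq:return} with $m=j+l$
and $C=Mq^{-M}$. This proves the claim.

For $w\in f^{-n}(z)$, the estimate \eqref{eq:return} gives
\[
|(f^n)^*(w)|^{-t}\le C^tq^{mt}\,|(f^{n+m})^*(v)|^{-t}.
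\]
The pair $(m,v)$ determines $w$, so summing over $w$ we obtain \eqref{eq:key},
with the constant $C^t$.

Suppose that $Q>0$ and $S_n^U(t,z)\le Q^n$ for all large $n$. Choosing $q$ with
$q^tQ\le1/2$, we get from \eqref{eq:key} that $S_n(t,z)\le2C^tQ^n$ for all large
$n$. Thus $\overline P(t,z)$ does not exceed the upper limit in the statement.
The opposite inequality is trivial.
\end{proof}

To bound $S_n^U$ we build repellers from inverse branches. The definition of
$P_{hyp}$ asks for isolated ones, and these are supplied by the following
standard argument (compare \cite{A}).

\begin{lem}\label{lem:isol}
Every totally disconnected transitive conformal repeller $Y$ is contained in a
transitive isolated one.
\end{lem}

\begin{proof}
Take finitely many disjoint compact sets $W_i$ of diameter less than $r$, each
meeting $Y$, whose interiors cover $Y$. Choose $\eta>0$ with
$\D(y,\eta)\subset W_i$ for all $y\in Y\cap W_i$. Let $\varepsilon$ be given by
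(R3), and fix $k\geq 2$ with $C\lambda^{1-k}<\min(\eta,\varepsilon)$. Code
orbits by the sets $W_i$ they visit, and call a word of length $k$ admissible if
it begins the itinerary of a point of $Y$. Let $\Sigma$ be the one-sided
subshift of finite type defined by these words. It is transitive, since $Y$ is.
Let $X\supset Y$ be the compact invariant set of all points with itinerary in
$\Sigma$.

By (R2), $X$ is a conformal repeller (it lies in $J(f)$ because $|(f^n)^*|$
tends to infinity on it). Also by (R2), each point of $X$ is within $\eta$ of a
point of $Y$, so it is interior to some $W_i$. Hence all points close to $X$
begin with an admissible word, which shows that $X$ is isolated.

Given a sequence in $\Sigma$, choose $y_j\in Y$ whose itinerary begins with the
word of length $k$ at position $j$. Then $|f(y_j)-y_{j+1}|<\varepsilon$ by (R2).
So by (R3) the sequence is the itinerary of some point, and this point is unique
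by (R2). Thus $f|_X$ is conjugate to the shift on $\Sigma$, and $X$ is
transitive.
\end{proof}

\begin{cor}\label{cor:ifs}
Let $D$ be a disc and let $\mathcal H$ be a family of branches $h$ of $f^{-N}$,
defined near $\overline D$, with $h(\overline D)\subset D$ and $|h'|\le1/2$ on
$\overline D$. Then
\[
\sum_{h\in\mathcal H}\inf_D|h'|^t\le e^{NP_{hyp}(t)}.
\]
\end{cor}

\begin{proof}
We may assume that $\mathcal H$ is finite and non-empty. Distinct branches have
disjoint images, so $f^N$ on the limit set $\Lambda$ of $\mathcal H$ is
conjugate to a full shift. Hence $Y=\bigcup_{j=0}^{N-1}f^j(\Lambda)$ is a
transitive conformal repeller. It is totally disconnected, being a finite union
of the homeomorphic copies $f^j(h(\Lambda))$ of $\Lambda$. Take $X\supset Y$
from Lemma~\ref{lem:isol} and $x\in\Lambda$. For $n=kN$, the sum in
\eqref{eq:PX} includes all the points $h_1\circ\dots\circ h_k(x)$ with
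$h_i\in\mathcal H$. So it is at least $(\sum_h\inf_D|h'|^t)^k$.
\end{proof}

\begin{thm}\label{thm:upper}
Assume {\rm(L)}, and let $p\notin\PP(f)$ be a repelling periodic point. Then $p$
lies in a set $\Lambda_p\subset J(f)$ of positive Hausdorff dimension such that
\[
\overline P(t,z)\le P_{hyp}(t)\qquad\text{for all $t>0$ and all GPS points }
z\in\Lambda_p.
\]
\end{thm}

\begin{proof}
Take a small disc $D$ centred at $p$ and an inverse branch $\varphi$ of an
iterate of $f$, with $\varphi(p)=p$ and $|\varphi'|\le1/2$ on $\overline D$.
Since $p\notin\PP(f)$, there is another inverse branch $\chi$ of an iterate,
defined near $p$, with $\chi(p)\in D\setminus\{p\}$. For large $j$ the maps
$\varphi_0=\varphi^j$ and $\varphi_1=\chi\circ\varphi^j$ send $\overline D$ to
disjoint subsets of $D$, and for some $c>0$
\[
c|x-y|\le|\varphi_i(x)-\varphi_i(y)|\le\tfrac12|x-y|,\qquad x,y\in\overline D.
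\]
Let $\Lambda_p$ be the limit set of $\{\varphi_0,\varphi_1\}$. It contains $p$
and has dimension at least $\ln2/\ln(1/c)$. It lies in $J(f)$, because iterated
preimages of $p$ are dense in it.

Let $z\in\Lambda_p$ be GPS, and let $U$ be the disc concentric with $D$ of half
the radius. For large $n$ put
\[
r_n=\rho_n(z),\qquad k_n=\lceil\log_2(n/r_n)\rceil=o(n).
\]
Some composition $\Phi_n$ of $k_n$ maps $\varphi_i$ satisfies $z\in\Phi_n(D)$.
It is a branch of $f^{-l_n}$ with $l_n=o(n)$, and
$c^{k_n}\le|\Phi_n'|\le r_n/n$ on $\overline D$. In particular,
$\Phi_n(\overline D)\subset\D(z,r_n/2)$ for large $n$.

For $w\in f^{-n}(z)\cap U$, let $g_w$ be the branch of $f^{-n}$ on $\D(z,r_n)$
with $g_w(z)=w$, and let $h_w=g_w\circ\Phi_n$. These are distinct branches of
$f^{-(n+l_n)}$. By \eqref{eq:koebe}, on $\overline D$ we have
\[
\frac{c^{k_n}}{12}\,|g_w'(z)|\le|h_w'|\le\frac{12\,r_n}{n}\,|g_w'(z)|
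\le\frac{48\,|w-b|}{n}.
\]
The right-hand side tends to $0$ uniformly in $w\in U$, and $w\in h_w(D)$. So
for large $n$ the maps $h_w$ satisfy the assumptions of
Corollary~\ref{cor:ifs}. Since
$|(f^n)^*(w)|^{-1}\le(1+|z|^2)|g_w'(z)|$, we get
\[
S_n^U(t,z)\le e^{o(n)}\sum_w\inf_D|h_w'|^t\le e^{o(n)}\,e^{(n+l_n)P_{hyp}(t)}.
\]
Proposition~\ref{prop:return} completes the proof.
\end{proof}

\section{Pressure for maps in $\SSS$}\label{sec:S}

\begin{lem}\label{lem:GPS}
For $f\in\SSS$, the set of points which are not GPS has Hausdorff dimension
zero.
\end{lem}

\begin{proof}
Such a point either lies in the countable set $\PP(f)$ or belongs to infinitely
many of the discs $\D(f^n(s),e^{-\sqrt n})$, where $s\in\Sing(f)$ and $n\ge0$.
It remains to note that $\sum_ne^{-\alpha\sqrt n}<\infty$ for every $\alpha>0$.
\end{proof}

In \cite{P} the next lemma is derived from a geometric lemma on chains of discs.
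We prove it by averaging over paths.

\begin{lem}\label{lem:points}
If $f\in\SSS$ and $z_1,z_2$ are GPS points, then
$S_n(t,z_1)\le e^{o(n)}S_n(t,z_2)$.
\end{lem}

\begin{proof}
Take $R$ with $z_1,z_2,b\in\D(0,R)$. By Lemma~\ref{lem:path}(b), it is enough to
find points $y_n$ with $L_n([z_1,y_n])+L_n([z_2,y_n])=o(n)$. (Finiteness of
$L_n$ forces $\rho_n>0$ on the path.) So it is enough to show, for $z=z_1$ and
$z=z_2$, that the integral of $L_n([z,y])$ over $y\in\D(0,R)$ is $o(n)$. Using
polar coordinates at $z$, we bound this integral by $2R^2I_n$, where
\[
I_n=\int_0^{2\pi}\!\!\int_0^{2R}\frac{ds\,d\theta}{\rho_n(z+se^{i\theta})}
=\int_{\D(z,2R)}\frac{d\,\mathrm{Area}(\zeta)}{|\zeta-z|\,\rho_n(\zeta)}.
\]
Fix $\varepsilon\in(0,1/2)$ and split $\D(z,2R)$ into three parts.

Where $|\zeta-z|\le\rho_n(z)/2$, we have $\rho_n(\zeta)\ge\rho_n(z)/2$, so this
part contributes at most $2\pi$. The remaining points with
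$\rho_n(\zeta)\ge\varepsilon|\zeta-z|$ contribute at most
$2\pi\varepsilon^{-1}\ln(4R/\rho_n(z))$. For any other $\zeta$ there is
$a\in\PP_{n+1}(f)$ with $\rho_n(\zeta)=|\zeta-a|<\varepsilon|\zeta-z|$. Putting
$d=|a-z|$, we then have $d/2<|\zeta-z|<2d$. So the points belonging to a given
$a$ contribute at most
\[
\frac2d\int_{\D(a,2\varepsilon d)}\frac{d\,\mathrm{Area}(\zeta)}{|\zeta-a|}
=8\pi\varepsilon.
\]
Altogether,
\[
I_n\le2\pi+\frac{2\pi}{\varepsilon}\ln\frac{4R}{\rho_n(z)}
+8\pi\varepsilon\,(n+1)\,\#\Sing(f).
\]
As $z$ is GPS and $\varepsilon$ is arbitrary, $I_n=o(n)$.
\end{proof}

\begin{thm}\label{thm:S}
If $f\in\SSS$, then $\underline P(t,z)=\overline P(t,z)=P_{hyp}(t)$ for every
GPS point $z$ and every $t>0$.
\end{thm}

\begin{proof}
The set $\PP(f)$ consists of finitely many orbits, so it misses some repelling
periodic point $p$. By Remark~\ref{rem:L}, Theorem~\ref{thm:upper} applies to
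$p$, and by Lemma~\ref{lem:GPS} the set $\Lambda_p$ contains a GPS point $z_0$.
Using in turn Proposition~\ref{prop:lower}, Lemma~\ref{lem:points} and
Theorem~\ref{thm:upper}, we get
\[
P_{hyp}(t)\le\underline P(t,z)\le\overline P(t,z)\le\overline P(t,z_0)
\le P_{hyp}(t).\qedhere
\]
\end{proof}

\section{Bowen's formula}\label{sec:bowen}

The remaining assertions of Theorem~A follow from the equality of the pressures.
We state this in a form which also serves for Theorem~B.

\begin{prop}\label{prop:bowen}
Suppose that $z\in\C\setminus\PP(f)$ and $\overline P(t,z)=P_{hyp}(t)$ for all
$t>0$. Denote this function by $P(t)$. Then $P$ is non-increasing, and convex
where finite. Moreover, $P(2)\le0$ and
\[
\dim_HJ_r(f)=\dim_{hyp}J(f)=\delta(f).
\]
\end{prop}

\begin{proof}
The function $P$ is the supremum of the decreasing convex functions
$P(f|_X,\cdot)$, whose zeros $\dim_HX$ are at most $\dim_{hyp}J(f)\le2$. This
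gives monotonicity, convexity, $P(2)\le0$ and $\delta(f)\le\dim_{hyp}J(f)$.

Conversely, let $X$ be an arbitrary conformal repeller, let $P(t)\le0$, and let
$s>t$. Take $r$ from (R1) and cover $X$ by finitely many discs
$D_i=\D(y_i,r/4)$, with $y_i$ in the backward orbit of $z$. For each $n$, the
set $X$ is covered by sets $g(D_i)$, where $g$ is a branch of $f^{-n}$ from
(R1), defined on $\D(y_i,r/2)$. By \eqref{eq:koebe} and (R1), the diameter of
such a set is both $O(|g^*(y_i)|)$ and $O(\lambda^{-n})$. Hence
\[
\sum_{i,g}(\diam g(D_i))^s\le C\lambda^{-n(s-t)}\sum_iS_n(t,y_i).
\]
By \eqref{eq:pre} and $P(t)\le0$, the right-hand side tends to $0$. So
$\dim_HX\le s$, and therefore $\dim_{hyp}J(f)\le\delta(f)$. The equality with
$\dim_HJ_r(f)$ is \eqref{eq:rempe}.
\end{proof}

Lemma~\ref{lem:GPS}, Theorem~\ref{thm:S} and Proposition~\ref{prop:bowen}
together prove Theorem~A.

\section{Maps in $\B$}\label{sec:B}

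\begin{proof}[Proof of Theorem~B]
The set $J(f)\setminus\overline{\PP(f)}$ is relatively open in $J(f)$, backward
invariant and disjoint from $\EE$. Being non-empty, it is dense in $J(f)$.

Take $z$ in this set, a disc $\D(z,r)$ disjoint from $\PP(f)$, and a repelling
periodic point $p\in\D(z,r/2)$. Then $p$ is GPS, so
$\overline P(t,p)\le P_{hyp}(t)$ by Remark~\ref{rem:L} and
Theorem~\ref{thm:upper}. Since $L_n([z,p])\le1$ for all $n$,
Lemma~\ref{lem:path}(b) gives $\overline P(t,z)\le\overline P(t,p)$. Together
with Proposition~\ref{prop:lower}, this shows that
$\underline P(t,z)=\overline P(t,z)=P_{hyp}(t)$. Now
Proposition~\ref{prop:bowen} gives the properties of the pressure and Bowen's
formula.

Finally, let $f\in\B$ be hyperbolic. Then $J(f)$ is disjoint from
$\overline{\PP(f)}$, and hence from $\EE$, so the above applies to every
$z\in J(f)$. We have $P(f,t)>0$ for $0<t<\delta(f)$ by the definition of
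$\delta(f)$. By \cite[Theorem~C]{RS}, if $f\in\B$ and
$J(f)\cap\overline{\PP(f)}=\emptyset$, then there are $c>0$ and $\kappa>1$ such
that
\[
|(f^n)'(w)|>c\,\kappa^n\,\frac{|f^n(w)|+1}{|w|+1}
\]
whenever $w\in J(f)$ and $f^n$ is holomorphic at $w$. For a fixed $z\in J(f)$
this gives $|(f^n)^*(w)|\ge c'\kappa^n$ for all $w\in f^{-n}(z)$, with $c'>0$.
Hence, for $\delta(f)<t<s$,
\[
P(f,s)\le P(f,t)-(s-t)\ln\kappa<0.\qedhere
\]
\end{proof}

\begin{rem}
Apart from the statement on hyperbolic maps, the assumptions that $f$ lies in
$\B$ and is non-exceptional were used only to verify (L). So the rest of
Theorem~B holds for every transcendental meromorphic map which satisfies (L) and
has $J(f)\setminus\overline{\PP(f)}\ne\emptyset$, even if $\Sing(f)$ is
unbounded. Condition (L) is automatic for maps without exceptional values.
\end{rem}

\begin{thebibliography}{99}

\bibitem{A} D.~V.~Anosov, \emph{Extension of zero-dimensional hyperbolic sets to
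locally maximal ones}, Mat. Sb. \textbf{201} (2010), no.~7, 3--14.

\bibitem{B} K.~Bara\'nski, \emph{Hausdorff dimension and measures on Julia sets
of some meromorphic maps}, Fund. Math. \textbf{147} (1995), 239--260.

\bibitem{BKZ} K.~Bara\'nski, B.~Karpi\'nska and A.~Zdunik, \emph{Bowen's formula
for meromorphic functions}, Ergodic Theory Dynam. Systems \textbf{32} (2012),
1165--1189; arXiv:1007.3855.

\bibitem{Ber} W.~Bergweiler, \emph{Iteration of meromorphic functions}, Bull.
Amer. Math. Soc. \textbf{29} (1993), 151--188.

\bibitem{BE} W.~Bergweiler and A.~Eremenko, \emph{On the singularities of the
inverse to a meromorphic function of finite order}, Rev. Mat. Iberoamericana
\textbf{11} (1995), 355--373.

\bibitem{Bo} R.~Bowen, \emph{Hausdorff dimension of quasi-circles}, Publ. Math.
Inst. Hautes \'Etudes Sci. \textbf{50} (1979), 11--25.

\bibitem{CG} L.~Carleson and T.~W.~Gamelin, \emph{Complex dynamics}, Springer,
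New York, 1993.

\bibitem{KU} J.~Kotus and M.~Urba\'nski, \emph{Conformal, geometric and
invariant measures for transcendental expanding functions}, Math. Ann.
\textbf{324} (2002), 619--656.

\bibitem{MU} V.~Mayer and M.~Urba\'nski, \emph{Geometric thermodynamic formalism
and real analyticity for meromorphic functions of finite order}, Ergodic Theory
Dynam. Systems \textbf{28} (2008), 915--946.

\bibitem{P} F.~Przytycki, \emph{Conical limit set and Poincar\'e exponent for
iterations of rational functions}, Trans. Amer. Math. Soc. \textbf{351} (1999),
2081--2099.

\bibitem{PRS} F.~Przytycki, J.~Rivera-Letelier and S.~Smirnov, \emph{Equality of
pressures for rational functions}, Ergodic Theory Dynam. Systems \textbf{24}
(2004), 891--914.

\bibitem{PU} F.~Przytycki and M.~Urba\'nski, \emph{Conformal fractals: ergodic
theory methods}, London Math. Soc. Lecture Note Ser. 371, Cambridge University
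Press, 2010.

\bibitem{R} L.~Rempe, \emph{Hyperbolic dimension and radial Julia sets of
transcendental functions}, Proc. Amer. Math. Soc. \textbf{137} (2009),
1411--1420.

\bibitem{RS} P.~J.~Rippon and G.~M.~Stallard, \emph{Iteration of a class of
hyperbolic meromorphic functions}, Proc. Amer. Math. Soc. \textbf{127} (1999),
3251--3258.

\bibitem{S} G.~M.~Stallard, \emph{The Hausdorff dimension of Julia sets of
hyperbolic meromorphic functions}, Math. Proc. Cambridge Philos. Soc.
\textbf{127} (1999), 271--288.

\bibitem{UZ} M.~Urba\'nski and A.~Zdunik, \emph{The finer geometry and dynamics
of the hyperbolic exponential family}, Michigan Math. J. \textbf{51} (2003),
227--250.

\end{thebibliography}

\end{document}
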